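# Model-Free Overdose Control and Its Price in Cancer Phase I Clinical Trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escalation with overdose control (EWOC) keeps the posterior probability of exceeding the maximum tolerated dose (MTD) below a bound $\alpha$. That protection depends on a model and a prior. We construct a design under which the actual probability of overdosing is at most $\alpha$, for every patient and every nondecreasing dose-toxicity curve. Its doses converge almost surely to the MTD, with mean error of order $(\alpha n)^{-1/2}$ for the $n$th patient at regular curves. No design with the same protection improves this order, in $n$ or in $\alpha$, at any curve with a finite positive slope. We also determine the best large deviation exponent for underdosing, which is exactly $\alpha$ times a Kullback–Leibler divergence. With $p$ baseline covariates whose effects have known directions, the protection can be given at every covariate value, and the optimal order of the average dosing error is $(\alpha n)^{-1/(p+2)}$.

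## 1. Introduction

A cancer phase I trial must locate a dose for later studies while treating patients who may be harmed by the search. The target is the maximum tolerated dose (MTD) $\gamma$, at which the probability of dose-limiting toxicity (DLT) reaches a chosen value $\theta$:
$$P(\mathrm{DLT}\mid \mathrm{Dose}=\gamma)=\theta. \tag{1}$$
Tighiouart and Rogatko [18] ask three things of a design: a bound on the risk of overdosing at every stage, convergence to the MTD, and allowance for differences between patients. Escalation with overdose control (EWOC) [3, 4, 22] meets the first demand in a Bayesian sense, by giving each patient the $\alpha$-quantile of the posterior distribution of $\gamma$. As they point out, this protection is no more reliable than the posterior. Often the only firm knowledge is that toxicity increases with dose. We ask whether that knowledge is enough to meet the three demands, and at what cost.

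The requirement that each dose exceed the target with probability at most $\alpha$ goes back to Eichhorn and Zacks [9], who worked with normal linear models. Zacks, Rogatko and Babb [22] proved consistency of its Bayesian version in a one-parameter model. Bartroff and Lai [5] studied the conflict between treating and learning in the logistic model. Lee [14] recently combined EWOC with monotone Bayesian trees, where the bound is again a posterior one.

Several model-free results are also related. Anbar [1] modified the Robbins–Monro procedure so that it overshoots only finitely often, which gives no bound for a specified patient. Stepwise tests [6, 8] control the error of the dose finally recommended, and noisy binary search [11] also concerns the final answer. Wang, Wagenmaker and Jamieson [20] allow monotone safe exploration to exceed the threshold by a fixed tolerance. To our knowledge, no earlier design is known to be consistent and to protect each patient under monotonicity alone, and the best accuracy compatible with such protection was unknown.

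We construct such a design and prove matching lower bounds. The cost is that a trial of $n$ patients behaves like one of $\alpha n$ patients. The reason is that a dose can be shown to be safe only by treating patients at or above it, and if the dose is in fact unsafe, only a fraction $\alpha$ of the patients may be so treated. An exploration budget produces a related factor $1/\alpha$ in conservative bandits [21].

Section 2 gives the lower bounds and the design for a homogeneous population. Section 3 treats baseline covariates, and Section 4 discusses the scope of the results. Proofs are in the Appendix.

## 2. Escalation with Model-Free Overdose Control

Doses lie in $[0,1]$, where $0$ is the starting dose. Fix $\theta,\alpha\in(0,1/2]$. A *curve* is any nondecreasing function $F:[0,1]\to[0,1]$. To allow jumps and flat parts, we extend (1) by
$$\gamma=\gamma(F)=\sup\{x:F(x)\le\theta\},\qquad \sup\emptyset=0.$$
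A *design* chooses the dose $x_n$ of patient $n$ from the earlier data and external randomization. Given these, the DLT indicator $Y_n$ is Bernoulli with mean $F(x_n)$.

**Definition 2.1.** A design is *feasible* if $P_F(x_n>\gamma(F))\le\alpha$ for every $n$ and every curve $F$.

Some randomization is necessary. Suppose a nonrandomized design leaves dose $0$ after a run of patients without DLT, and let $x^*$ be the dose it then gives. Under $F(x)=1\{x\ge x^*/2\}$, that patient is overdosed with probability one. This applies to EWOC and to the continual reassessment method [15] started at dose $0$.

Write $\sigma^2=\theta(1-\theta)$ and
$$K(q,q')=q\log\frac q{q'}+(1-q)\log\frac{1-q}{1-q'}.$$
We use Pinsker's inequality $K(q,q')\ge2(q-q')^2$ throughout.

### 2.1 Limits on Feasible Designs

**Theorem 2.1.** *Suppose a design satisfies the inequality in Definition 2.1 for all smooth, strictly increasing curves. Let $F$ be any curve. In (a) and (b), let $x>0$ satisfy $0<F(x)<\theta$, and put $I=K(\theta,F(x))$ and $\pi_n=P_F(x_n<x)$.*

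*(a) For every $n$, either $\pi_n\ge1-\alpha$ or $K(1-\alpha,\pi_n)\le\alpha(n-1)I$.*

*(b) $\liminf_n -n^{-1}\log\pi_n\le\alpha I$.*

*(c) If $\gamma>0$ and $\{\theta-F(\gamma-u)\}/u\to b\in(0,\infty)$ as $u\downarrow0$, then*
$$\liminf_n\sqrt{\alpha n}\;E_F(\gamma-x_n)^+\ge c_\alpha\frac{\sigma}{b},\qquad c_\alpha=\int_0^{1-\alpha}\sqrt{2K(1-\alpha,q)}\,dq\ge(1-\alpha)^2.$$

These bounds hold at each individual curve, including every logistic curve. They apply even to a design tailored to that curve.

### 2.2 Trial Design

Choose an integer $\ell\ge1$ and a number $h_0>0$. Set
$$L=\Big\lceil\frac{\ell+1/\ell}{\alpha}\Big\rceil,\qquad R=\ell+1,\qquad M_k=R^k,\qquad h_k=h_0M_k^{-1/2}\quad(k\ge1).$$
Draw $V$ uniformly from $\{0,\dots,L-1\}$ and give dose $0$ to the first $V$ patients. This is the only randomization. The remaining patients form consecutive cohorts of size $L$ and are treated one at a time, in positions $1,\dots,L$. Stage $k$ consists of $M_k$ cohorts.

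The design keeps a list of accepted doses, initially $(0)$. Its last entry $a$ is the *current dose*. In stage $k$, the *trial dose* is $y=\min(a+h_k,1)$, and a test of this dose is in progress. When $t$ patients have entered the test and $S_t$ of them have had a DLT, the test statistic is
$$\Lambda_t=\sum_{j\ge0}2^{-j-1}\exp\{4d_j(\theta t-S_t)-2d_j^2t\},\qquad d_j=2^jM_k^{-1/2}. \tag{2}$$
Large values indicate that $y$ is safe. There are three rules.

1. **Assignment.** The patient in position $i$ receives $y$ and enters the test if $i\le\ell$ or $\Lambda_t\ge i^2$. Otherwise the patient receives $a$.
2. **Acceptance.** As soon as $\Lambda_t\ge L^2$, the dose $y$ is appended to the list and a new test begins.
3. **Retreat.** At the end of each stage, the running test is abandoned and the last entry is deleted, unless only the initial entry remains. The next stage begins with a new test.

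The statistic (2) is a mixture of Hoeffding supermartingales [12, 17], and comparing it with a threshold that depends on a random position is akin to the randomized Markov inequality [16]. Testing doses in increasing order comes from stepwise procedures [6, 8], and backtracking from noisy search [10].

Two features give the optimal order. Rule 1 sends more patients to a dose as evidence of its safety grows, which avoids a factor $\log(1/\alpha)$. Rule 3 removes wrongly accepted doses faster than they arrive, so the error level of the tests need not decrease with $n$.

### 2.3 Safety and Large Sample Properties

**Theorem 2.2.** *For all $\ell$ and $h_0$, the design of Section 2.2 has the following properties.*

*(a) It is feasible.*

*(b) If $F(x)<\theta$ for all $x<\gamma$, then $x_n\to\gamma$ almost surely.*

*(c) If $\gamma<1$ and, for some $b>0$,*
$$\theta-F(\gamma-u)\ge bu\qquad(0<u\le\gamma), \tag{3}$$
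*then for every $n\ge1$,*
$$E_F|x_n-\gamma|\le\frac{C}{b\sqrt{\alpha n}},$$
*where $C$ depends only on $\ell$ and $bh_0$.*

*(d) For every curve $F$ and every $x\in(0,1-h_0]$ with $F(x+h_0)<\theta$,*
$$\liminf_n-\frac1n\log P_F(x_n<x)\ge\frac{\ell^2}{(\ell+1)(\ell+2)}\;\alpha K(\theta,F(x+h_0)).$$

By monotonicity, (3) holds for some $b>0$ at every curve covered by Theorem 2.1(c). At each such curve with $\gamma<1$, the optimal mean underdose is therefore of exact order $(\alpha n)^{-1/2}$. The design attains this order without knowing the slope.

Letting $\ell\to\infty$ and $h_0\to0$ in (d), and using Theorem 2.1(b), gives the exact exponent.

**Corollary 2.3.** *If $0<x<1$, $0<F(x)<\theta$ and $F$ is right-continuous at $x$, then*
$$\sup_{\text{feasible designs}}\ \liminf_n-\frac1n\log P_F(x_n<x)=\alpha K(\theta,F(x)).$$
*The supremum is approached by one sequence of designs that does not depend on $F$ or $x$.*

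### 2.4 Example

Take $\alpha=0.25$ and $\ell=1$. Cohorts have eight patients, and the stages have $2,4,8,\dots$ cohorts. The first patient in each cohort receives the trial dose. Positions $2,\dots,7$ receive it when the statistic is at least $4,9,\dots,49$, and the dose is accepted at $64$.

The lower bound matters at ordinary sample sizes. Let $\theta=1/3$ and $F(x)=0.2$. By Theorem 2.1(a), every feasible design treats the 31st patient below $x$ with probability at least $0.33$.

For comparison, an efficient normal lower confidence limit in a parametric model has mean underdose about $\{\varphi(z)+(1-\alpha)z\}\sigma/(b\sqrt n)$, where $z=\Phi^{-1}(1-\alpha)$. The factor in braces is $0.82$ at $\alpha=0.25$ and grows like $\sqrt{\log(1/\alpha)}$ as $\alpha\to0$. For feasible designs the factor is at least $1.125$ at $\alpha=0.25$, and it grows like $\alpha^{-1/2}$. Thus a design that attains the parametric benchmark at even one curve violates its nominal level at some smooth increasing curve.

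## 3. Accounting for Baseline Covariates

### 3.1 Model

Let the covariates $W_n$ be independent, with a common density on $[0,1)^p$ that is bounded above and away from zero. A *surface* is a measurable DLT probability $F(x,w)$ that is nondecreasing in $x$ and nonincreasing in each coordinate of $w$. The MTD at $w$ is $\gamma(w)=\gamma(F(\cdot,w))$.

Before seeing $W_n$, a design specifies a possibly random rule $X_n(\cdot)$, and then $x_n=X_n(W_n)$. The design is *feasible* if
$$P_F(X_n(w)>\gamma(w))\le\alpha\quad\text{for all }n,\ w\text{ and all surfaces }F.$$

Call $F$ *regular* if it is continuously differentiable on $[0,1]^{p+1}$ and satisfies there
$$0<F<1,\qquad \partial_xF>0,\qquad \partial_{w_j}F<0,\qquad F(0,w)<\theta<F(1,w).$$
The logistic covariate model of [4, 18] is regular when its MTDs are interior and its covariate effects are nonzero and suitably oriented.

### 3.2 Trial Design

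Let $\mathcal S$ be the design of Section 2.2 with $\alpha=1/2$, $\ell=1$ and $h_0=1$. We run copies of $\mathcal S$ in small covariate cells at several levels. Each level supplies a dose ceiling for the next, which can then safely treat more patients.

*Labels.* Put $D=2^{p+4}$, $q_s=(\alpha/2)D^{s-1}$ and $J_s=(p+5)s$. Let $s^*$ be the first $s$ with $q_1+\dots+q_s\ge1$. Each patient independently receives label $s<s^*$ with probability $q_s$, and label $s^*$ otherwise.

*Blocks and cells.* Phase $t$ consists of the patients $2^t\le n<2^{t+1}$. Patients before phase $t_0=\lceil\log_2(64/\alpha)\rceil$ receive dose $0$. Since $q_{s^*-1}<1$, we have $t_0\ge s^*+3$. For $t\ge t_0$, let $r_t$ be the largest power of $1/2$ not exceeding $(\alpha2^t)^{-1/(p+2)}$. For each level $s\le s^*$, divide phase $t$ into consecutive *blocks* of $2^{t-s-3}$ patients. Divide the covariate space into half-open dyadic *cells* of side $\delta=r_t2^{-s}$.

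A block of level $s$ is run as follows.

1. **Ceiling.** If $s=1$, set $g\equiv1$. Otherwise $g$ is the output of the last block of level $s-1$ completed before this block begins, with $g\equiv0$ if there is none.
2. **Assignment.** Start $J_s$ independent copies of $\mathcal S$ in each cell. Send each patient with label $s$ to a uniformly chosen copy in that patient's cell. If the copy requests a dose $x\le g$, give $x$ and report the response to the copy. Otherwise give $g$ and report a DLT, whatever the actual response.
3. **Output.** At the end of the block, the output on a cell $Q$ is the smallest of the next doses requested by the copies in the cell $Q-\delta(1,\dots,1)$. The output is $0$ if that cell lies outside the cube.

Because the partitions are nested, the ceiling is constant on each cell of the block.

### 3.3 Optimal Rate

**Theorem 3.1.** *The design of Section 3.2 is feasible. For every regular $F$ there are constants $c,C>0$, depending only on $F$, $\theta$, $p$ and the covariate density, such that:*

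*(a) this design satisfies, for all $N\ge1$,*
$$\frac1N\sum_{n=1}^NE_F|x_n-\gamma(W_n)|\le C(\alpha N)^{-1/(p+2)};$$

*(b) every feasible design satisfies, for all $w$ and all $n\ge1/\alpha$,*
$$E_F\{\gamma(w)-X_n(w)\}^+\ge c(\alpha n)^{-1/(p+2)}.$$

Cumulative underdose is the criterion by which EWOC was derived [18, 22]. Theorem 3.1 gives its optimal order, in both $N$ and $\alpha$, when no model is trusted.

## 4. Discussion

Monotonicity alone is enough to bound each patient's risk of overdosing, to approach the MTD and to individualize doses. In the mean error, in the large deviation exponent and with covariates, the best attainable performance is governed by $\alpha n$.

The guarantee averages over the responses and the random start. It is not conditional on a patient's position, and the first $\ell$ patients in each cohort carry most of the risk. Dose $0$ is never counted as an overdose, so a real protocol would need a rule for stopping when that dose is too toxic.

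The designs establish what is attainable. Their constants have not been tuned for trials of a few dozen patients, and they are not coherent in the sense of Cheung [7]. They also use a continuum of doses; prespecified levels raise further obstacles to almost sure convergence [2].

We have not found the exact constant in the $(\alpha n)^{-1/2}$ rate. The upper bound matches the lower bound's dependence on the slope only when $h_0$ is of order $1/b$.

## Appendix

### A.1 Proof of Theorem 2.1

We use a change of measure of the kind introduced for allocation problems in [13]. Let $G=F$ on $[0,x)$ and $G=\max(F,\theta)$ on $[x,1]$. We first show that
$$P_G(x_n\ge x)\le\alpha\qquad\text{for all }n. \tag{4}$$
Take finite sets increasing to a dense set that contains $0$, $x$, $1$ and all discontinuities of $G$, with $0,x,1$ in the first set. Let $G_j$ be a smooth, strictly increasing function that equals $(1-1/j)G(y)+(2+y)/(3j)$ at each point $y$ of the $j$th set. Then $G_j\to G$ pointwise.

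Since $G_j(x)>\theta$, we have $\gamma(G_j)<x$, so (4) holds for $G_j$. Given the external randomization, the probability in (4) is a finite sum of products of response probabilities. Bounded convergence gives (4) for $G$.

Let $N_n=\#\{i\le n:x_i\ge x\}$. Let $\mathcal L_n$ be the log-likelihood ratio of $G$ to $F$ for the first $n$ patients. Its increments are bounded, and under $G$ the $i$th has conditional mean at most $I\,1\{x_i\ge x\}$.

(a) By (4), $E_G\mathcal L_{n-1}\le\alpha(n-1)I$. The data processing inequality gives $K(P_G(x_n<x),\pi_n)\le\alpha(n-1)I$. Now use $P_G(x_n<x)\ge1-\alpha$ and the fact that $K(\cdot,\pi_n)$ increases on $[\pi_n,1]$.

(b) Suppose the claim fails. Then there are $\alpha<\alpha_1<\alpha_2<\alpha_3<1$ with $\pi_{n+1}\le e^{-\alpha_3In}$ for large $n$. Hence
$$P_G(x_{n+1}<x,\ \mathcal L_n\le\alpha_2In)\le e^{\alpha_2In}\pi_{n+1}$$
is summable. The martingale strong law gives $\mathcal L_n\le IN_n+o(n)$ almost surely under $G$.

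By the Borel–Cantelli lemma, almost surely under $G$ and for all large $n$, the inequality $N_n\le\alpha_1n$ forces $x_{n+1}\ge x$. So $\alpha_1n-N_n$ eventually decreases by $1-\alpha_1$ whenever it is nonnegative. It follows that $\liminf N_n/n\ge\alpha_1$. By Fatou's lemma this contradicts $E_GN_n\le\alpha n$.

(c) For $0<q<1-\alpha$, put $u_q=(\sigma/b)\sqrt{2K(1-\alpha,q)}$. Take $0<u<u_q$ and $x=\gamma-u/\sqrt{\alpha n}$. Then
$$\alpha nK(\theta,F(x))\to\frac{b^2u^2}{2\sigma^2}<K(1-\alpha,q).$$
By (a), $P_F\{\sqrt{\alpha n}(\gamma-x_n)>u\}>q$ for large $n$. The lower limit of this probability is therefore at least the length of the interval $\{q:u_q>u\}$. Integrating over $u$, Fatou's lemma and Fubini's theorem give the bound $\int_0^{1-\alpha}u_q\,dq$. Pinsker's inequality gives $c_\alpha\ge(1-\alpha)^2$. ∎

### A.2 Two Lemmas

Let $a_k$ be the current dose at the start of stage $k$. Let $e_k$ be the current dose at its end, before the retreat. Let $A_k$ be the number of acceptances of doses above $\gamma$ during stage $k$. The list is always nondecreasing.

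Put $\rho=4/L^2$. Since $L^2\ge4(\ell+1/\ell)^2\ge8R$,
$$\rho\le\frac1{2R}\le\frac14.$$
All estimates in the two lemmas hold conditionally on $V$.

**Lemma A.1.** *Given the history at its start, a test of a dose above $\gamma$ reaches a value $v\ge1$ with probability at most $1/v$. Moreover, for integers $j,s\ge1$ and $r\ge0$,*
$$P(A_j+\dots+A_{j+s-1}\ge s+r)\le\rho^s(\rho/2)^r. \tag{5}$$

*Proof.* If $Y$ is Bernoulli with mean at least $\theta$, Hoeffding's lemma [12] gives $Ee^{4d(\theta-Y)}\le e^{2d^2}$ for $d>0$. Thus (2) is a nonnegative supermartingale starting at $1$. The first claim is Ville's maximal inequality [19].

Within a stage, a new test starts only after an acceptance. So $A_k\ge m$ requires the first $m$ tests above $\gamma$ in that stage all to succeed. Given the earlier stages, this has probability at most $L^{-2m}$. The conditional mean of $(L^2/2)^{A_k}$ is therefore at most $\sum_{m\ge0}2^{-m}=2$. Multiplying over stages and applying Markov's inequality gives (5). ∎

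**Lemma A.2.** *Fix $\eta\in(0,1/2]$ and a stage $k$, and write $M=M_k$, $h=h_k$. Let $0<x\le1-h$ and*
$$\Delta_i=\theta-F(x+h-ih),\qquad0\le i\le\lfloor x/h\rfloor.$$
*Assume $\Delta_0\ge1/(\eta\sqrt M)$, and let $0<I\le K(\theta,F(x+h))$ be finite. Given the history before the stage, the probability that the current dose is below $x$ after $m\le M$ of its cohorts, before any retreat, is at most*
$$\exp\{-(1-\eta)^3I(\ell m-B)\},\qquad B=C_{\eta,\ell}\,M^{1/4}\sum_i\Delta_i^{-3/2}.$$
*The constant $C_{\eta,\ell}$ depends only on $\eta$ and $\ell$.*

*Proof.* Assume $a_k<x$, as otherwise there is nothing to prove. To reach $x$, the design must accept $a_k+h,\dots,a_k+\nu h$, where $\nu$ is minimal with $a_k+\nu h\ge x$. Index these tests from the top by $i=0,\dots,\nu-1$. Test $i$ has DLT probability at most $\theta-\Delta_i$. Generate in advance an independent infinite response sequence for each test.

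*Step 1: the last unfavorable time.* Consider one test and write $\Delta=\Delta_i$. Let $\tau$ be the last $t$ with $S_t>(\theta-\eta\Delta)t$, or $0$ if there is none. If $\Delta=\theta$, then $\tau=0$. Otherwise, Ville's inequality applied to the Chernoff supermartingale gives
$$P(\tau\ge t)\le\exp\{-tK(\theta-\eta\Delta,\theta-\Delta)\}.$$
The second derivative of $v\mapsto K(q+v,q)$ is $1/\{(q+v)(1-q-v)\}$, which decreases while $q+v\le1/2$. Hence $K(q+v,q)/v^2$ decreases there, and
$$K(\theta-\eta\Delta,\theta-\Delta)\ge(1-\eta)^2K(\theta,\theta-\Delta)\ge\lambda_i:=(1-\eta)^2\max(I,2\Delta_i^2).$$
So $\tau=\tau_i$ is stochastically smaller than an exponential variable with rate $\lambda_i$.

*Step 2: the duration of a test.* Choose $j$ with $\eta\Delta/2<d_j\le\eta\Delta$, and put $\kappa=\eta^2\Delta^2/2$. For $t>\tau$, the $j$th term of (2) gives $\Lambda_t\ge e^{\kappa t}/(\Delta\sqrt M)$. Therefore
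$$\Lambda_t\ge e^{\kappa(t-t^*)}\quad\text{for }t\ge t^*:=\tau+1+\kappa^{-1}\log(\Delta\sqrt M).$$

Count the cohorts that lie within this test and contain no acceptance. Each adds at least $\ell$ observations, so at most $t^*/\ell+1$ of them start with fewer than $t^*$ observations.

Suppose one starts with $t^*+u$ observations, where $u\ge0$. Let $g+1$ be its first position that does not enter the test. Such a position exists, because position $L$ would require $\Lambda\ge L^2$. Also $g\ge\ell\ge1$. Rule 1 gives $(g+1)^2>e^{\kappa(u+g)}$, and so
$$1\le2g\,e^{-\kappa(u+g)/2}\le2\int_u^{u+g}e^{-\kappa v/2}\,dv.$$
The intervals $(u,u+g)$ of different cohorts are disjoint. Hence there are at most $4/\kappa$ such cohorts.

*Step 3: adding the tests.* If $x$ has not been reached, each of the $m$ cohorts either was counted in Step 2 for some test or contains one of at most $\nu$ acceptances. Using $\Delta_i\sqrt M\ge2$ and $\log v\le\sqrt v$, we get
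$$\ell m\le\sum_i\tau_i+C'_{\eta,\ell}\,M^{1/4}\sum_i\Delta_i^{-3/2}.$$
Put $\lambda=(1-\eta)^3I$, so that $\lambda\le(1-\eta)\lambda_i$. Then
$$Ee^{\lambda\tau_i}\le(1-\lambda/\lambda_i)^{-1}\le e^{\lambda/(\eta\lambda_i)},\qquad \lambda_i^{-1}\le2\Delta_i^{-2}\le2M^{1/4}\Delta_i^{-3/2}.$$
Independence and Markov's inequality complete the proof. ∎

### A.3 Proof of Theorem 2.2

**(a) Feasibility.** Suppose $a_k>\gamma$, and let this entry have been accepted in stage $k-s$. It has survived $s$ retreats. Each removed an entry appended after it, which was also above $\gamma$. Thus $A_{k-s}+\dots+A_{k-1}\ge s+1$. By (5),
$$P(a_k>\gamma\mid V)\le\sum_{s\ge1}\rho^{s+1}/2\le\rho/6\le L^{-2}.$$

Now suppose $a_k\le\gamma$. A patient of stage $k$ in position $i>\ell$ can be overdosed only if the first test above $\gamma$ in that stage reaches $i^2$. Indeed, either that test is still running and Rule 1 applies, or it has already reached $L^2\ge i^2$. By Lemma A.1, the patient's total overdose probability given $V$ is at most $i^{-2}+L^{-2}$.

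The stage and position of patient $n$ are determined by $V$. As $V$ varies, each position occurs at most once, and a patient with no position receives dose $0$. Hence
$$P(x_n>\gamma)\le\frac1L\Big\{\ell+\sum_{i=\ell+1}^L(i^{-2}+L^{-2})\Big\}\le\frac1L\Big\{\ell+\Big(\frac1\ell-\frac1L\Big)+\frac1L\Big\}\le\alpha.$$

**The size of an overdose.** Let $O_k$ be the maximum of $(x_n-\gamma)^+$ over stage $k$. Suppose an entry above $\gamma$ from stage $j\le k$ is present during stage $k$. Then all $k-j$ intervening retreats removed later entries above $\gamma$. So the number of such entries from stage $j$ is at most
$$Z_{jk}=\{A_j+\dots+A_k-(k-j)\}^+,$$
and (5) gives $EZ_{jk}\le2\rho^{k-j+1}$. An entry from stage $j$ exceeds its predecessor by at most $h_j$. Therefore
$$EO_k\le h_k+\sum_{j\le k}2h_j\rho^{k-j+1}\le2h_k. \tag{6}$$

**(b) Convergence.** By (6), $\sum_kO_k<\infty$ almost surely, so $\limsup x_n\le\gamma$.

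Fix $0<x<x'<\gamma$. For large $k$, all the $\Delta_i$ in Lemma A.2 are at least $\theta-F(x')>0$, so $B=O(M_k^{3/4})$. The probabilities $P(e_k<x)$ are then summable. Hence $\liminf e_k\ge\gamma$ almost surely.

Let $j_k$ be the stage in which the entry deleted at the end of stage $k$ was accepted, with $j_k=k$ if nothing is deleted. Every dose in stage $k+1$ is at least
$$a_{k+1}\ge e_k-h_{j_k}. \tag{7}$$
Each stage creates finitely many entries, and each entry is deleted at most once. Thus $j_k\to\infty$, and (7) gives $\liminf x_n\ge\gamma$.

**(c) Mean error.** Put $z=bh_0$. Constants in this part depend only on $\ell$ and $z$.

Apply Lemma A.2 with $\eta=1/2$, $m=M_k$ and $x=\gamma-(v+1)h_k$, where $v\ge\max(1,2/z)$. We may assume $x>0$, since otherwise $P(e_k<x)=0$. By (3), $\Delta_i\ge z(v+i)/\sqrt{M_k}$. Hence $B\le CM_kv^{-1/2}$, which is at most $\ell M_k/2$ once $v$ exceeds a constant. Taking $I=2z^2v^2/M_k$ bounds $P(e_k<x)$ by $\exp(-\ell z^2v^2/8)$ for such $v$. It follows that
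$$P(\gamma-e_k\ge vh_k)\le Ce^{-v^2/C}\qquad(v\ge0,\ k\ge1). \tag{8}$$

Next we show that old entries are rarely deleted. Let $s\ge1$, and suppose $j_k=j\le k-2s$ and $e_k>\gamma-h_{k-s}$. The entry $e_k$ survived the retreats of stages $j,\dots,k-s$. Each removed an entry appended after it during those stages. Such an entry is at least $\min(e_k+h_{k-s},1)>\gamma$. Consequently
$$A_j+\dots+A_{k-s}\ge k-s-j+1.$$
Sum (5) over $j\le k-2s$, and apply (8) with $v=R^{s/2}$. This gives
$$P(j_k\le k-2s)\le\rho^s+Ce^{-R^s/C}.$$
Since $R\rho\le1/2$,
$$Eh_{j_k}\le h_k\sum_{s\ge0}R^{s+1/2}P(j_k\le k-2s)\le Ch_k.$$

These estimates hold given $V$. With (6)–(8), they show that $E(|x_n-\gamma|\mid V)\le Ch_k$ for a patient in stage $k\ge2$. Such a patient has $n\le2LM_k$, and $\alpha L\le\ell+2$. So $h_k\le C/(b\sqrt{\alpha n})$.

For earlier patients, $\alpha n\le C$. Their overdose is bounded by (6), and their underdose is at most $\gamma\le1/b$ by (3).

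**(d) Exponent.** Fix $\eta\in(0,1/2]$ and a finite $I$ with $0<I\le K(\theta,F(x+h_0))$. Given $V$, let patient $n$ be in stage $k+1$, with $m$ cohorts of that stage completed.

If $x_n<x$, then the current dose after those $m$ cohorts is below $x$. Also $a_{k+1}<x$, so $e_k<x+h_1$ by (7). For large $k$ we have $h_1+h_k\le h_0$. Apply Lemma A.2 to stage $k$ at $x+h_1$, and then conditionally to stage $k+1$ at $x$. Both values of $B$ are $O(M_k^{3/4})=o(n)$, so
$$P(x_n<x\mid V)\le\exp\{-(1-\eta)^3I\ell(M_k+m)+o(n)\}.$$
We have $n\le L\{M_kR/(R-1)+m+1\}$ and $\alpha L\le\ell+2$. Therefore
$$\ell(M_k+m)\ge\frac{\ell^2\,\alpha n}{(\ell+1)(\ell+2)}-\ell.$$
Let $\eta\downarrow0$ and $I\uparrow K(\theta,F(x+h_0))$. ∎

### A.4 Proof of Theorem 3.1

**Feasibility.** Consider a block of level $s$. Condition on the history before it and on the labels, cells and copy choices of its patients. For a cell $Q$, let
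$$F_Q(x)=E\{F(x,W)\mid W\in Q\},\qquad\gamma_Q=\gamma(F_Q).$$
The copies in $Q$ run independent trials of fixed lengths under the curve that equals $F_Q$ on $[0,g]$ and $1$ above $g$. This curve has MTD $\gamma_Q^*=\min(\gamma_Q,g)$.

If $w\in Q+\delta(1,\dots,1)$, then $F_Q\ge F(\cdot,w)$, so $\gamma_Q^*\le\gamma(w)$. By Theorem 2.2(a), each copy's next request exceeds $\gamma^*_Q$ with probability at most $1/2$. Hence the output at $w$ exceeds $\gamma(w)$ with probability at most $2^{-J_s}$.

A patient with label $s+1$ never receives more than the ceiling, and the label is independent of the past. Since $2^{J_s}=(2D)^s$,
$$P(X_n(w)>\gamma(w))\le q_1+\sum_{s\ge1}q_{s+1}2^{-J_s}=\frac\alpha2+\frac\alpha2\sum_{s\ge1}2^{-s}=\alpha.$$

**(a) Upper bound.** For regular $F$, the function $\gamma(w)$ is Lipschitz. Thus $|\gamma_Q-\gamma(w)|\le C\delta$ on $Q$ and on its neighbors. Each curve faced by a copy has MTD below $1$ and satisfies (3) with $b=\min\partial_xF$. By Theorem 2.2(c), the copy's $i$th request differs from $\gamma_Q^*$ by at most $C/\sqrt i$ in conditional mean.

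For a block of level $s$ in phase $t$, put $T=2^{t-s-3}$ and
$$\mu=q_sT\delta^p/J_s\ge c\,8^s/(s\,r_t^2).$$
If $s<s^*$, the number $H$ of patients sent to a given copy is binomial with mean at least $c\mu$. For a binomial variable, $E(1+H)^{-1}\le1/EH$. So the sum of the mean errors of the $J_s$ final requests in a cell is at most
$$CJ_s\mu^{-1/2}\le Cr_t\,s^{3/2}8^{-s/2}\le Cr_t2^{-s}.$$

Write $\mathcal E(g)=E\int\{\gamma(w)-g(w)\}^+dw$. Translation by $\delta(1,\dots,1)$ preserves Lebesgue measure, and the cells with no lower neighbor have total volume at most $p\delta$. Therefore
$$\mathcal E(\text{output})\le\mathcal E(\text{ceiling})+Cr_t2^{-s}. \tag{9}$$

Take a block in phase $t>t_0$, and follow its ceilings back to level $1$. The supplying block of level $j$ begins at most $2^{t-j-2}$ patients before the block it supplies. These lags sum to at most $2^{t-2}$, so the whole chain lies in phases $t-1$ and $t$. Since $\mathcal E(1)=0$ and $r_{t-1}\le2r_t$, (9) shows that every ceiling in phase $t$ has $\mathcal E(g)\le Cr_t$.

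A patient in cell $Q$ whose copy requests $x$ receives $\min(x,g)$. The dosing error is at most
$$|x-\gamma_Q^*|+\{\gamma(W)-g\}^++C\delta.$$
The last two terms contribute at most $Cr_t$ per patient in expectation. For the first term, a copy with $H$ patients contributes at most $C\sqrt H$. A block has $J_s\delta^{-p}$ copies and, on average, at most $q_sT$ patients with label $s$. By the Cauchy–Schwarz and Jensen inequalities, its total contribution is at most
$$C(J_s\delta^{-p}q_sT)^{1/2}=Cq_sT\mu^{-1/2}\le Cq_sTr_t.$$
Since $\sum_{s\le s^*}q_s\le1+D$, phase $t$ contributes at most $C2^tr_t$.

Summing over the phases that begin by patient $N$ gives $CN(\alpha N)^{-1/(p+2)}$. Patients up to the end of phase $t_0$ contribute at most $\min(N,256/\alpha)$, which satisfies the same bound.

**(b) Lower bound.** Fix a covariate value $v$. Let $0<u\le\min\{1/4,\inf_w\gamma(w)\}$ and $x=\gamma(v)-u$. Define
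$$G(y,w)=\begin{cases}\max\{F(y,w),\theta+u\},&y>x\text{ and }w\le v\text{ coordinatewise},\\ F(y,w),&\text{otherwise}.\end{cases}$$
This is a surface, and its MTD is at most $x$ at every $w\le v$. Feasibility gives $P_G(X_i(w)>x)\le\alpha$ for all $i$ and all $w\le v$.

For $y>x$ and $w\le v$, regularity gives
$$\theta+u-F(y,w)\le Cu-c\|v-w\|_1.$$
So $G$ differs from $F$ only on a covariate set of probability at most $Cu^p$, and there by at most $Cu$. Since $F$ is bounded away from $0$ and $1$, we have $K(G,F)\le C(G-F)^2$ pointwise. The Kullback–Leibler divergence of $P_G$ from $P_F$ for the first $n-1$ patients is therefore at most $C\alpha nu^{p+2}$.

Take $u=c'(\alpha n)^{-1/(p+2)}$. For $n\ge1/\alpha$ and a small enough constant $c'$, this $u$ is admissible and the divergence is at most $1/8$. By Pinsker's inequality the total variation distance is at most $1/4$, so
$$P_F\{X_n(v)\le\gamma(v)-u\}\ge1-\alpha-\tfrac14\ge\tfrac14.$$
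Hence $E_F\{\gamma(v)-X_n(v)\}^+\ge u/4$. ∎
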